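# Exact multifractal exponents of a quantum chain with maximally correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the scaling exponents of all positive moments of the inverse participation ratios of a tight-binding chain whose disorder is exponentially correlated over a finite fraction of its length. Earlier numerical work reported a multifractal phase of sub-extensive states above a threshold disorder strength. We show that there is no threshold and that typical states are extensive, but that anomalous scaling is present at every nonzero disorder strength. The mean exponent is $\min\{q-1,q/5\}$. A typical state with a classical turning point has exponent $\min\{q-1,(17q-4)/20\}$ and peak intensity $L^{-17/20}$, in place of the semiclassical $L^{-4/5}$. The fractional moments contain a nonlinear branch, which we obtain in closed form.

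---

The way in which a normalised wavefunction fills a lattice of $L$ sites is measured by its inverse participation ratios (IPRs),

$$
\mathcal I_q=\sum_{x=1}^L|\psi_x|^{2q}\sim L^{-\tau_q}.
$$

Uniform spreading gives $\tau_q=q-1$ and localisation gives $\tau_q=0$. An intermediate, nonlinear $\tau_q$ is the signature of multifractality [1].

With short-ranged hopping, such behaviour usually requires tuning to a critical point. Duthie, Roy and Logan [2] proposed an exception: a chain whose disorder is correlated over a length proportional to $L$. They observed "tabletop" eigenstates, roughly flat on a segment of length $\ell$ and vanishing outside it. They reported extended, mixed and multifractal regimes with increasing disorder, the last having $\ell\sim L^\alpha$ with $\alpha<1$. Their evidence was numerical, and they left the calculation of the exponents open.

Here we carry out that calculation. It confirms that the model scales anomalously without fine-tuning, but it changes both the phase diagram and the mechanism. The anomalous exponents come from rare narrow states and from singularities at the edges of extensive tabletops. All four theorems below are proved in the supplementary material.

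The model is

$$
H=\sum_{x=1}^LV_x|x\rangle\langle x|+\sum_{x=1}^{L-1}\big(|x\rangle\langle x+1|+\text{h.c.}\big),\qquad
\mathbb E\,V_xV_y=W^2e^{-|x-y|/\lambda L},
\tag{1}
$$

with $V$ a centred Gaussian field and $W,\lambda>0$ arbitrary but fixed. As in Ref. [2], energies are measured from $\bar V=L^{-1}\sum_xV_x$. We fix any nonempty open interval $A$ and average over disorder and over the eigenstates in that window:

$$
\langle F\rangle=\frac{\mathbb E\sum_n\mathbf 1[E_n-\bar V\in A]\,F(\psi_n)}{\mathbb E\sum_n\mathbf 1[E_n-\bar V\in A]}.
\tag{2}
$$

The window may be the whole spectrum or an arbitrarily narrow interval about the band centre.

We begin with the tabletop lengths. Fix $B>1$, and let $\ell$ be the length of the shortest interval containing every site with $\psi_x^2\ge L^{-B}$. Let $\mathcal V$ be the Ornstein–Uhlenbeck process on $[0,1]$ for which $V_x=\mathcal V(x/L)$. Choose $\tilde x\in[0,1]$ and $k\in[0,\pi]$ uniformly and independently, put $E=\mathcal V(\tilde x)+2\cos k$, and condition on $E-\int_0^1\mathcal V\in A$.

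**Theorem 1.** *The ratio $\ell/L$ converges in distribution to the length $\tilde\ell$ of the connected component of $\{|E-\mathcal V|<2\}$ containing $\tilde x$.*

Since $\tilde\ell>0$ almost surely, the mean and typical tabletop exponents are $\alpha_m=\alpha_t=1$ for every $W$.

Call a state *spanning* if $|E_n-V_x|<2$ at all sites, and *confined* otherwise. The spanning fraction tends to $\Pi=\mathrm{Prob}(\tilde\ell=1)$. For every $W$ we have $\Pi<1$, and $\Pi>0$ whenever $A$ meets $(-2,2)$. Near the band centre, neither kind of state disappears at any disorder strength.

We turn next to the IPRs.

**Theorem 2.** *For all $q,s>0$,*

$$
\langle\mathcal I_q^{\,s}\rangle=L^{-\zeta(q,s)+o(1)}.
$$

*For $q\le1$, $\zeta=s(q-1)$. For $q>1$, $\zeta$ is the smallest of*

$$
\zeta_1=s(q-1),\qquad
\zeta_2=\frac{1+s(q-1)}5,\qquad
\zeta_3=\frac{4qs-s-1+\sqrt{1+qs(1-qs)/2}}5,
\tag{3}
$$

*where $\zeta_3$ is included only if $qs<6/19$.*

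These exponents do not depend on $W$, $\lambda$ or $A$. At $s=1$ they give the mean spectrum

$$
\tau_{q,m}=\min\{q-1,\;q/5\},
\tag{4}
$$

so that $\tau_{2,m}=2/5$ however weak the disorder. The nonlinear branch $\zeta_3$ dominates at large $q$ and small $s$, and it governs individual states.

**Theorem 3.** *For $q>0$, with probability tending to one under (2),*

$$
-\frac{\ln\mathcal I_q}{\ln L}=o(1)+
\begin{cases}
q-1,&\text{spanning states},\\[2pt]
\min\{q-1,\;(17q-4)/20\},&\text{confined states}.
\end{cases}
\tag{5}
$$

*Consequently $\exp\langle\ln\mathcal I_q\rangle=L^{-\tau_{q,t}+o(1)}$, with*

$$
\tau_{q,t}=q-1-(1-\Pi)\,\frac{\max\{3q-16,0\}}{20}.
\tag{6}
$$

A typical confined state is thus bifractal. It looks extended for $q<16/3$, but its largest intensity is $L^{-17/20+o(1)}$. The disorder strength enters only through $\Pi$.

For the dynamics, let $X^2(t)$ be the disorder-averaged position variance of a particle released from the middle site. Ref. [2] found saturation at $L^{2\beta}$, with $\beta\simeq0.85$ at $W=6$. The asymptotic value is $\beta=1$.

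**Theorem 4.** *For every $W$, the infinite-time average of $X^2(t)$ is $L^{2-o(1)}$.*

A heuristic argument explains the numbers. Let $g_x=2-|E-V_x|$ be the distance from the local band edge. The potential changes by $g$ over about $Lg^2$ sites, while the local wavelength is $g^{-1/2}$. These lengths meet at $g\sim L^{-2/5}$, where both equal $L^{1/5}$. A fraction $L^{-1/5}$ of all states is trapped on this scale, which gives $\zeta_2$.

At the edge of an extensive state, the WKB approximation would give $\psi^2\propto g^{-1/2}$. A Brownian potential, however, backscatters by the same amount in every octave of $g$. Consider $Q_x=\psi_x^2-\psi_{x+1}\psi_{x-1}$, which is of order $g\psi^2$. When $g$ changes by a relative amount $\xi$, $Q$ changes by the relative amount $\xi\sin^2\theta$, where $\theta$ is the phase of the wave.

For a walk conditioned to leave the turning point, the mean of $\xi$ equals its variance $v$. Per step, $\ln g$ then grows by $v/2$, and $\ln Q$ by $(1/2-3/16)v$. Hence $Q\propto g^{5/8}$ and

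$$
\psi^2\propto g^{-3/8}.
$$

The intensity therefore rises from $L^{-1}$ to $L^{-17/20}$ on $L^{1/5}$ sites, which gives (5). Large deviations of this process give $\zeta_3$.

In summary, the chain (1) has the same moment exponents at all disorder strengths, and a vanishing fraction of its states is sub-extensive. Fitted values of $\alpha_m$, $\alpha_t$, $\tau_{2,t}$ and $\beta$ below one are finite-size effects, at least for averages over a fixed energy window.

The closest earlier work concerns self-affine potentials [3–5]. There it was understood that states are confined to classically allowed zones, and that for a potential of fixed overall width the Brownian case is marginal. Luck [5] analysed the decay in the forbidden zones by the WKB method. Anomalous band-edge lengths are known for uncorrelated [6] and correlated [7] disorder, and de Toro Arias and Luck [8] showed that band-edge states produce bifractal moments in the Anderson chain. Eigenvector shapes for independent disorder of variance $1/L$ were found in Refs. [9,10]; that model has no turning points at bulk energies. To our knowledge, Eqs. (3)–(6) are new.

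Our proofs use the Markov property of the exponential covariance. We have not determined whether the exponents hold for every covariance with a linear cusp, nor the factors hidden in $L^{o(1)}$.

# Supplementary material

Sections I–IV develop the tools. Sections V and VI prove Theorem 2 for $q>1$, and Secs. VII and VIII prove the remaining statements.

Put $\Lambda=\ln L$. We write $X\lesssim Y$ if $X\le L^{o(1)}Y$, uniformly in sites, energies and solutions, and $X\approx Y$ if this holds in both directions. *Negligible* means smaller than every power of $1/L$. Positive constants $c,C$ may depend on the fixed parameters.

## I. REDUCTION TO A RANDOM WALK

Let $\omega=e^{-1/\lambda L}$ and $\epsilon=V/W$. The density of $\epsilon$ is proportional to $e^{-S/2}$, where

$$
S=\frac{\omega}{1-\omega^2}\sum_x(\epsilon_{x+1}-\epsilon_x)^2+\frac{\epsilon_1^2+\epsilon_L^2}{1+\omega}+\frac{1-\omega}{1+\omega}\sum_{1<x<L}\epsilon_x^2.
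$$

The first term describes independent Gaussian increments of $V$, of variance $\sigma^2=2W^2\sinh(1/\lambda L)$. The normalising constants of the two laws differ by a factor of order one.

Integrate out $\epsilon_1$ at fixed increments. The true law of the increments then has density at most $C$ relative to the independent law. This density is at least $c(M)$ where $\max V-\min V\le M$.

Eigenvectors and centred energies depend only on the increments. We may therefore take $V$ to be a random walk, provided that lower bounds use paths of bounded range. Under $dE\,d\mathbb P$, the variable $u_x=E-V_x$ at any one site has Lebesgue distribution and is independent of the increments.

When all increments are $o(1)$, each moment $\langle x|(H-V_x)^j|x\rangle$ tends to its clean-chain value. Hence, uniformly in $E$ and in $\sqrt L\le x\le L-\sqrt L$,

$$
\sum_n\psi_n(x)^2\,\mathbf 1[E_n>E]=\frac1\pi\arccos\frac{u_x}2+o(1),
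\tag{S1}
$$

with the argument clipped to $[-1,1]$. Summing over $x$ counts eigenvalues to accuracy $o(L)$. Brownian motion stays near any given continuous path with positive probability, so the denominator of (2) is of order $L$.

## II. STRUCTURE OF THE EIGENSTATES

A *solution* is a nonzero real sequence with $\psi_{x+1}+\psi_{x-1}=u_x\psi_x$. The *left solution* has $\psi_0=0$ and $\psi_1=1$. Define

$$
g_x=2-|u_x|,\qquad g_*=\Lambda^2L^{-2/5},\qquad \kappa_x^2=\max\{1-u_x^2/4,\;g_*/2\},
$$

$$
a_x=\psi_x^2+\frac{(\psi_{x+1}-\psi_{x-1})^2}{4\kappa_x^2},\qquad
Q_x=\psi_x^2+\psi_{x+1}^2-u_x\psi_x\psi_{x+1}.
$$

Thus $a_x$ is the envelope of $\psi_x^2$. Where $g_x\ge g_*$, we have $Q_x=\kappa_x^2a_x$ and $g_x/2\le\kappa_x^2\le g_x$. The recursion gives exactly

$$
Q_{x+1}=Q_x-(u_{x+1}-u_x)\psi_x\psi_{x+1},\qquad Q_x\ge g_x|\psi_x\psi_{x+1}|.
\tag{S2}
$$

In particular $Q$ is a martingale at fixed $E$.

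We use the following terms.

- A *cell* is a maximal interval on which $g\ge-2g_*$.
- A *level* is a number $\gamma=2^jg_*\le4$, $j\ge0$. Its length is $m_\gamma=\lceil L\gamma^2/\Lambda^5\rceil$, so that $m_\gamma\sqrt\gamma\ge1$.
- The *$\gamma$-marks* are the multiples of $m_\gamma$ in $(m_\gamma,L-m_\gamma]$.
- A site is *$\gamma$-active* if it lies in a cell and $\gamma/2\le\max(g_x,g_*)\le2\gamma$.

**Lemma 1.** *There is an event $\mathcal G$, whose complement has negligible probability, on which the following hold at all energies.*

*(a) $|V_x-V_y|\le\Lambda\sqrt{|x-y|/L}$. In particular $V$ changes by $o(\gamma)$ over $\Lambda^2m_\gamma$ sites.*

*(b) On any interval with $g\ge g_*$ and $\sum g_x^{-2}\le L\Lambda^{1/4}$, every solution has $Q_x\approx Q_y$.*

*(c) For each $\gamma$, a cell contains $O(\Lambda^7)$ $\gamma$-marks with $g\le9\gamma$.*

*(d) Each normalised eigenvector is negligible where $g<-g_*$, and has negligible weight outside a single cell.*

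*Proof.* Part (a) is a Gaussian union bound.

(b) Fix the energy, a starting site and initial data. By (S2) and $\ln(1+t)\le t$, the growth of $\ln Q$ is bounded by a martingale whose steps are conditionally Gaussian with variance at most $\sigma^2/g_x^2$. Stop it when the conditions on the interval, relaxed by a factor two, fail. Its total variance is $O(\Lambda^{1/4})$, so it exceeds $\Lambda^{3/4}$ with probability at most $e^{-c\Lambda^{5/4}}$.

Apply this to two $Q$-orthonormal initial vectors, to all starting sites, and to an energy grid of spacing $L^{-3}$. The resulting transfer matrices have Euclidean norm at most $L^{1/4}$, so a telescoping expansion extends the bound to intermediate energies. Reflecting the chain gives the reverse inequality.

(c) From a site with $-3g_*\le g\le10\gamma$, the walk has $g<-3g_*$ after $\lceil L\gamma^2\rceil$ steps with probability at least $c$. It survives $\Lambda^2$ successive trials with negligible probability, and each trial covers $O(\Lambda^5)$ marks. Take a union bound over starting sites, levels and the energy grid.

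(d) If $g_x<-g_*$, then by (a)

$$
|\psi_{y+1}|+|\psi_{y-1}|\ge(2+g_*/2)|\psi_y|
$$

within distance $\Lambda^2m_{g_*}$ of $x$. Comparison with a hyperbolic cosine gives $|\psi_x|\le\delta_L:=e^{-c\Lambda^2}$.

Suppose that $\psi$ has weight at least $\delta_L$ on both sides of such a site. Its restrictions are approximate eigenvectors of the chains $[1,x-1]$ and $[x+1,L]$, whose spectra must then come within $2\sqrt{\delta_L}$. But $V_{x+1}-V_{x-1}$ shifts one spectrum rigidly against the other, and is independent of the increments inside both chains. The probability that this happens for any $x$ is at most $CL^3\sqrt{\delta_L}/\sigma$. Otherwise every site outside the cells has weight below $\delta_L$ on one side, which proves (d). ∎

On $\mathcal G$, if $x$ is $\gamma$-active, every solution satisfies

$$
a_y\approx a_x\quad(|y-x|\le2m_\gamma),\qquad \sum_{y\in I}\psi_y^2\approx m_\gamma a_x,
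\tag{S3}
$$

where $I$ is any interval of at least $m_\gamma/4$ such sites.

To see this, take $u\simeq2$; the other band edge follows from $\psi_y\to(-1)^y\psi_y$. The vector $(\psi_y,(\psi_{y+1}-\psi_y)/\sqrt\gamma)$ changes by a relative amount $O(\sqrt\gamma)$ per step. This proves the first relation for $\gamma\le2g_*$, and (b) proves it for higher levels. Over $c/\sqrt\gamma$ sites the solution is nearly linear, so its mean square there is comparable to $a$. For $\gamma$ of order one, two adjacent sites suffice. This proves the second relation.

For a normalised eigenvector and a $\gamma$-active site, put $p_x=m_\gamma a_x$. By (S3) and Hölder's inequality,

$$
p_x\lesssim1,\qquad \mathcal I_q\gtrsim m_\gamma a_x^q\quad(q\ge1).
\tag{S4}
$$

Every site with $g\ge-g_*$ lies, for some $\gamma$, within $2m_\gamma$ of an active $\gamma$-mark in the same cell. By (c) and (d), therefore,

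$$
\mathcal I_q\approx\max_x p_x^qm_\gamma^{1-q},\qquad \max_x\psi_x^2\lesssim L^{-1/5},
\tag{S5}
$$

where the first maximum is over the active marks, of all levels, in the state's cell. At least one of these has $p_x\gtrsim1$. We call it an *anchor*.

## III. AVERAGING OVER THE SPECTRUM

The next lemma replaces eigenvectors by left solutions at fixed energy. It is a local form of Wegner's averaging argument [11]. Let $\mathcal G_z$ be the event that (a) and (b) hold on $[1,z]$.

**Lemma 2.** *Let $x$ be a $\gamma$-mark and $m=m_\gamma$.*

*(i) If $F(E)\ge0$ depends only on $E,V_1,\dots,V_x$, and vanishes unless $x$ is $\gamma$-active, then*

$$
\mathbb E\,\mathbf 1_{\mathcal G}\sum_np_x(\psi_n)F(E_n)\lesssim\frac m{\sqrt\gamma}\int dE\;\mathbb EF(E).
$$

*(ii) Fix $E$ and the potential outside $(x,x+m)$. If $x$ is $\gamma$-active, $z\ge x+m$ and $g_z\le9\gamma$, then for the left solution the conditional mean of $\mathbf 1_{\mathcal G_z}a_x/a_z$ is $\lesssim1$.*

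*Proof.* Let $\phi$ be the tent of height one on $[x,x+m]$. Orthogonal projection of the increments gives $V=V^\perp+t\phi$, where $t$ is Gaussian and independent of $V^\perp$. Its variance is $\sigma^2/\sum(\phi_{y+1}-\phi_y)^2\approx\gamma^2$, so its density is $\lesssim1/\gamma$.

By (a), we may restrict $t$ to the interval on which $|V_y-V_x|\le\gamma$ throughout the tent. Eigenvalues increase with $t$, and at most $Cm\sqrt\gamma$ of them cross a given $E$ on this interval. Indeed, cutting out the block changes eigenvalue counts by $O(1)$, and a clean block has $O(1+m\sqrt\gamma)$ eigenvalues in any window of width $2\gamma$.

For (i), (S3) gives $\partial_tE_n=\sum_y\phi_y\psi_n(y)^2\gtrsim p_x$. Since $F$ does not depend on $t$, changing variables from $t$ to $E_n$ proves the claim.

For (ii), let $\theta_z=\arg(\psi_{z+1}-u_z\psi_z/2+i\kappa_z\psi_z)$. The Wronskian identity shows that $\theta_z$ is monotone in $t$, with

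$$
|\partial_t\theta_z|=\frac{\sum_y\phi_y\psi_y^2}{\kappa_za_z}.
\tag{S6}
$$

Each advance by $\pi$ makes an eigenvalue of the chain $[1,z]$ cross $E$. The total advance is therefore $O(m\sqrt\gamma)$, and the mean of (S6) is $\lesssim m/\sqrt\gamma$. Now use (S3) and $\kappa_z\le3\sqrt\gamma$. ∎

Take $F$ in (i) to be the indicator that $x$ is active, and sum over the $O(L/m_\gamma)$ marks. This gives

$$
\text{expected fraction of states with an anchor of level }\gamma\;\lesssim\sqrt\gamma.
\tag{S7}
$$

## IV. THE AMPLITUDE NEAR A TURNING POINT

In this section the increments are conditioned on $|V_{x+1}-V_x|\le\Lambda/\sqrt L$. They remain independent and symmetric, and on $\mathcal G$ the measure changes by a factor $1+o(1)$. The walk is continued beyond $L$ if necessary.

Fix $E$ and a site $z$ with $g_*\le g_z\le\Gamma\le\Lambda^{-2}$. Let $T$ be the first later site with $g\notin[g_*,\Gamma]$, and let $\mathcal U$ be the event $g_T>\Gamma$. Write $\mathbb E_z$ for the average over the increments after $z$.

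**Lemma 3.** *For $-1<r<2$, let*

$$
\mu(r)=\tfrac12\Big[1-r+\sqrt{1+r(1-r)/2}\Big].
$$

*Uniformly in the initial data at $z$,*

$$
\mathbb E_z\big[(a_z/a_T)^r;\,\mathcal U\big]\lesssim(g_z/\Gamma)^{\mu(r)},
\tag{S8}
$$

$$
\mathbb E_z\sum_{z\le y<T}(a_z/a_y)^r\lesssim Lg_z^{\mu(r)}.
\tag{S9}
$$

*If $g_z\ge\Lambda g_*$, then (S8) holds with $\approx$.*

*Proof.* We use a perturbed test function [12]. By symmetry take $u_x=2\cos k$ with $k$ small, and write

$$
Z_x=\psi_{x+1}-e^{-ik}\psi_x=\sqrt{Q_x}\,e^{i\theta}.
$$

Primes denote values at $x+1$. Put $g'=g(1+\xi)$. Then $\xi$ is symmetric and uniformly $o(1)$, and its variance is $v=\sigma^2/g^2$ up to a negligible error. By (S2),

$$
Q'=Q(1+w\xi),\qquad w=\frac{g\sin\theta\sin(\theta+k)}{\sin^2k}=\sin^2\theta+O(k).
$$

The recursion also gives

$$
Z'=e^{ik}Z\Big[1+\frac{e^{ik'}-e^{ik}}{\sin k}\,e^{-i(\theta+k)}\sin(\theta+k)\Big].
$$

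Hence $\theta'=\theta+k+\vartheta(\xi)$, where $\vartheta(0)=0$ and the first two derivatives of $\vartheta$ are uniformly bounded.

Fix a real $\mu$, and let $\nu=\mu+r$ and $M=g^\nu Q^{-r}$. Then $M$ is comparable to $g^\mu a^{-r}$. Taylor expansion gives

$$
\mathbb E_xM'-M=\tfrac12vM\,[R(\theta)+o(1)],
$$

$$
R(\theta)=\nu(\nu-1)-2\nu r\sin^2\theta+r(r+1)\sin^4\theta.
$$

The phase average of $R$ is

$$
P(\mu)=(\mu+r)(\mu-1)+\tfrac38r(r+1).
$$

This polynomial has two distinct real roots, of which $\mu(r)$ is the larger.

To remove the oscillating part, take a periodic $\chi$ with $d\chi/d\theta=P(\mu)-R(\theta)$, and set

$$
\tilde M=M\Big[1+\frac v{2k}\chi(\theta)\Big].
$$

Since $v/k\le C/(Lg_*^{5/2})=C\Lambda^{-5}$, we have $\tilde M=M(1+o(1))$.

After one step the added term equals $(Mv/2k)G(\xi)$, where $G(0)=\chi(\theta+k)$ and $G$ has bounded second derivative. Because $\xi$ has mean zero, the mean change of this term is

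$$
\frac{Mv}{2k}\Big[k\frac{d\chi}{d\theta}+O(k^2)+O(v)\Big].
$$

Adding the two contributions,

$$
\mathbb E_x\tilde M'-\tilde M=\tfrac12vM\,[P(\mu)+o(1)].
\tag{S10}
$$

For $\mu=\mu_1$ slightly below $\mu(r)$, the drift is negative. Summing (S10) up to $T$ gives

$$
\mathbb E_zM_T+\mathbb E_z\sum_{z\le y<T}v_yM_y\le CM_z.
\tag{S11}
$$

Letting $\mu_1\uparrow\mu(r)$ proves (S8). It also proves (S9), since $v_yg_y^{\mu_1}\ge c/L$.

For $\mu=\mu_2>\mu(r)$, the drift is positive. Optional stopping gives

$$
\mathbb E_z\big[g_T^{\mu_2}(a_z/a_T)^r\big]\ge cg_z^{\mu_2};
$$

unstopped paths contribute nothing in the limit because the sum in (S11) converges. By (S11), exits below $g_*$ contribute at most $Cg_*^{\mu_2-\mu_1}g_z^{\mu_1}$. This is $o(g_z^{\mu_2})$ when $g_z\ge\Lambda g_*$. Letting $\mu_2\downarrow\mu(r)$ proves the lower bound. ∎

## V. UPPER BOUNDS ON THE MOMENTS

Let $q>1$ and $r=qs$, and suppose first that $r\le1/2$. Consider states that have an anchor $x$ of level $\gamma'$ and, in the same cell, an active $\gamma$-mark $y$ with $p_y\ge p$. Let $f$ be their expected fraction on $\mathcal G$.

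If $\gamma'\le\Lambda^3\gamma$, then (S7) gives $p^rf\lesssim\sqrt\gamma$. For $\gamma'>\Lambda^3\gamma$ we claim

$$
p^rf\lesssim\sqrt{\gamma'}\,(\gamma/\gamma')^{2r+\mu(r)-1}.
\tag{S12}
$$

By reflection assume $y<x$. Take the last site before $x$ with $g\le8\gamma$, and let $z$ be the next $\gamma$-mark. By (a), $z\ge y+m_\gamma$ and $8\gamma\le g_z\le9\gamma$. With $\Gamma=\min(\gamma'/4,\Lambda^{-2})\approx\gamma'$, the event $\mathcal U$ occurs from $z$, and $T\le x$. Since $a_T\lesssim1/m_{\gamma'}$ by (S4),

$$
a_y/a_T\gtrsim h:=p\,(\gamma'/\gamma)^2.
$$

Let $F_x(E)$ indicate that $x$ is $\gamma'$-active and that its cell contains such $y,z,T$ for the left solution. It depends only on $E,V_1,\dots,V_x$, so Lemma 2(i) gives

$$
Lf\lesssim\frac{m_{\gamma'}}{\sqrt{\gamma'}}\int dE\;\mathbb E\sum_xF_x(E).
$$

The complement of $\mathcal G$ contributes negligibly. On $\mathcal G$, (c) shows that each pair $(y,z)$ occurs for $\lesssim1$ marks $x$. Bound the indicator of $a_y/a_T\gtrsim h$ by $h^{-r}(a_y/a_z)^r(a_z/a_T)^r$, and average in three steps.

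1. Average over the increments after $z$. By (S8) this gives $(\gamma/\gamma')^{\mu(r)}$, whatever the phase at $z$.
2. Average over the potential in $(y,y+m_\gamma)$, keeping the indicator of $\mathcal G_z$. By Lemma 2(ii) and Jensen's inequality, $(a_y/a_z)^r$ contributes $\lesssim1$.
3. Count the pairs for which $y$ is active, $g_z\le9\gamma$, and $[y+m_\gamma,z]$ lies in a cell. By (c) there are $\lesssim1$ choices of $z$ for each $y$. The energy integral and the sum over $y$ then give $\gamma L/m_\gamma$.

Altogether,

$$
f\lesssim h^{-r}\sqrt{\gamma'}\,(\gamma/\gamma')^{\mu(r)-1},
\tag{S13}
$$

which is (S12).

Now use (S5). The maximising mark has $p\gtrsim1/L$, so only $O(\Lambda^3)$ dyadic triples $(p,\gamma,\gamma')$ are needed. Thus

$$
\langle\mathcal I_q^s\rangle\lesssim\max_{g_*\le\gamma\le\gamma'\le4}\sqrt{\gamma'}\,(\gamma/\gamma')^{2r+\mu(r)-1}(L\gamma^2)^{s-r}.
$$

The logarithm of this expression is linear in $(\ln\gamma,\ln\gamma')$, so the maximum is at a corner. The corners $(4,4)$, $(g_*,g_*)$ and $(g_*,4)$ give $L^{-\zeta_1}$, $L^{-\zeta_2}$ and $L^{-\zeta_3}$. Moreover

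$$
5(\zeta_3-\zeta_2)=3r-2+\sqrt{1+r(1-r)/2}
$$

increases on $[0,1/2]$ and vanishes at $r=6/19$. This proves the upper bound for $r\le1/2$.

For $r>1/2$, write $\mathcal I_q^s=K_q^{\zeta_1}$ with $K_q=\mathcal I_q^{1/(q-1)}$. This power mean increases with $q$, and $K_q\lesssim L^{-1/5}$ by (S5). Put $q'=\max(q,2)$ and $b=(q'-1)/2q'\ge1/4$. The case $r=1/2$ at $q'$ gives

$$
\langle K_q^b\rangle\lesssim L^{-(1+b)/5}.
$$

If $\zeta_1\ge b$, the pointwise bound on $K_q$ yields $L^{-\zeta_2}$. If $\zeta_1<b$, then $q<2$ and $b=1/4$, and Jensen's inequality yields $L^{-\zeta_1}$.

## VI. LOWER BOUNDS ON THE MOMENTS

The bound $L^{-\zeta_1}$ follows from $\mathcal I_q\ge L^{1-q}$.

**The branch $\zeta_2$.** Divide $[L/4,L/2]$ into blocks of length $3d$, with $d=\lceil Lg_*^2\rceil\approx L^{1/5}$. Let $V_0$ be the potential at the left end of a block. With probability at least $c$:

- $V\le V_0+11g_*$ throughout the block;
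- $V\ge V_0+10g_*$ on its middle third;
- $V\le V_0$ at its right end.

Since $d^{-2}\ll g_*$, the top eigenvalue of the isolated block then exceeds $V_0+2$ by between $9g_*$ and $11g_*$. Both ends have $g\le-9g_*$, so its eigenvector is negligible there, as in Lemma 1(d). Extended by zero, it solves the eigenvalue equation of $H$ with negligible error.

Some eigenvector of $H$ has overlap at least $L^{-1/2}$ with this vector, and hence a negligibly different energy. By (d), its cell lies inside the block. It therefore has $\mathcal I_q\gtrsim d^{1-q}$, and different blocks give different states.

Given the block, the rest of the walk has bounded range and puts the centred energy in $A$ with probability at least $c$. Hence $\langle\mathcal I_q^s\rangle\gtrsim d^{-1-s(q-1)}\approx L^{-\zeta_2}$.

**The branch $\zeta_3$.** Let $r=qs<1/2$. Fix $e_0\in A$ and a small $\delta>0$ with $[e_0-5\delta,e_0+5\delta]\subset A$. Take the level $\gamma\in[\Lambda g_*,2\Lambda g_*)$, a $\gamma$-mark $z\in[L/4,L/2]$, and an energy with $2-u_z\in[\gamma,2\gamma]$. We control the left solution on four consecutive stretches.

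*1. From $1$ to $z$.* Condition on $u_z$. For dyadic $d\le2z$, apply (S6) to the tent on $[z-2d,z]$, truncated at site $1$. Its coefficient has density $O(\sqrt{L/d})$. The perturbation has rank at most $2d$, so the total phase advance is $O(d)$.

These tents sum to at least $1/2$ at every $y<z$, and $\psi_z^2\le a_z$. Summing over $d$ gives

$$
\mathbb E\sum_{y\le z}\frac{\psi_y^2}{\kappa_za_z}\le CL.
$$

Thus $\sum_{y\le z}\psi_y^2\lesssim L\sqrt{g_*}\,a_z$ with probability $1-o(1)$. We require this, together with bounded range and

$$
\Big|L^{-1}\Big[\sum_{y\le z}u_y+2(L-z)\Big]-e_0\Big|<\delta.
$$

The three conditions hold jointly with probability at least $c$.

*2. From $z$ to $T$.* Take $\Gamma=\Lambda^{-2}$ and $Y=a_z/a_T$. By Lemma 3, the weight $Y^r\mathbf 1_{\mathcal U}$ has mean $\approx g_*^{\mu(r)}$. Let $\tilde{\mathbb E}$ be the normalised average with this weight.

The identity $\mu(1-r)-\mu(r)=-(1-2r)/2$ and (S8) give

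$$
\tilde{\mathbb E}\,(\sqrt{g_*}\,Y)^{1-2r}\lesssim1.
$$

Next write $Y^ra_y/a_T=(a_z/a_y)^r(a_y/a_T)^{1+r}$. Apply (S8) from $y$, using $\mu(1+r)\ge0$, and then (S9). This gives

$$
\tilde{\mathbb E}\sum_{z\le y<T}a_y/a_T\lesssim L.
$$

Finally, $T-z>L/8$ has probability at most $e^{-c\Lambda^4}$. It remains negligible after reweighting, by the Cauchy–Schwarz inequality and (S8).

By Markov's inequality, at least half of the weight therefore lies on paths with

$$
T\le5L/8,\qquad \sum_{y\le T}\psi_y^2\lesssim La_T,\qquad Y\lesssim g_*^{-1/2}.
$$

*3. From $T$ to $x_1=\lfloor3L/4\rfloor$.* Require $2-u_y$ to stay within a factor two of $\Gamma+\delta\sqrt{(y-T)/L}$. This curve doubles $O(\ln\Lambda)$ times. By Brownian scaling each doubling costs a constant factor in probability, so the total cost is $L^{-o(1)}$. Also $\sum g_y^{-2}=O(L\ln\Lambda)$, so (b) gives $a_y\approx a_T$. At the end, $g_{x_1}\in[\delta/6,2\delta]$.

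*4. From $x_1$ to $L$.* Write $V=V^\perp+t\phi$ with the tent on this stretch. Require $|V^\perp-V_{x_1}|\le\delta/12$ there, which has probability at least $c$. Restrict to $0\le t\le\delta$, where $t$ has density at least $c$. Then $\delta/12\le g\le4\delta$, so again $a_y\approx a_T$. By (S1), at least $cL$ eigenvalues cross $E$ as $t$ runs from $0$ to $\delta$.

Let $F(E)$ be $Y^r$ times the indicator of the conditions on $u_z$ and on the first three stretches. It does not depend on $t$. It is polynomially bounded, so negligible events may be discarded. Since $0\le\partial_tE_n\le1$, changing variables gives

$$
\mathbb E\sum_nF(E_n)\,\mathbf 1[\text{conditions 4}]\gtrsim L\int dE\;\mathbb EF(E)\gtrsim Lg_*^{1+\mu(r)}.
$$

Every state counted here has centred energy in $A$. After normalisation it has $a_T\gtrsim1/L$, so (S4) gives $\mathcal I_q^s\gtrsim m_\gamma^s(Y/L)^r$.

Sum over the marks $z$, whose number is $\approx g_*^{-2}$. Each state is counted $\lesssim1$ times by (c), because all its marks $z$ lie in the cell containing site $L$. Therefore

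$$
\langle\mathcal I_q^s\rangle\gtrsim m_\gamma^sL^{-r}g_*^{\mu(r)-1}\approx L^{-\zeta_3}.
$$

This proves Theorem 2 for $q>1$.

## VII. TABLETOP LENGTHS AND TYPICAL EXPONENTS

**Proof of Theorem 1.** Use the original law of $V$, and sample a pair $(n,x)$ with probability $\psi_n(x)^2/L$. The index $n$ is uniform. By (S1), the triple $(V,x/L,E_n)$ converges in law to $(\mathcal V,\tilde x,\mathcal V(\tilde x)+2\cos k)$. The limiting energy has a density given $\mathcal V$, so we may condition on the window $A$.

With probability $1-O(1/\Lambda)$, we have $\psi_n(x)^2\ge1/(L\Lambda)$. Let $J_\eta$ be the component of $\{g>\eta\}$ containing $x$, and fix a small $\eta>0$. By (b), $\psi_y^2+\psi_{y+1}^2\gtrsim1/L$ throughout $J_\eta$. By (d), $\psi$ is negligible outside $J_{-\eta}$. Thus

$$
|J_\eta|-2\le\ell\le|J_{-\eta}|.
$$

Let $L\to\infty$ and then $\eta\to0$. Both bounds, divided by $L$, tend to $\tilde\ell$, because an Ornstein–Uhlenbeck path almost surely crosses a level as soon as it hits it. ∎

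The same convergence shows that the spanning fraction tends to $\Pi$. It also shows that the limiting fraction with $0<\min_xg_x<\eta$ vanishes as $\eta\to0$. The stated bounds on $\Pi$ hold because $\mathcal V$ stays near any given continuous path with positive probability.

**Proof of Theorem 3.** Let $q>1$. A state with $\min g\ge\eta$ has $\psi_x^2\lesssim1/L$ by (S4), and so $\mathcal I_q\approx L^{1-q}$. This settles the spanning states.

As $s\downarrow0$,

$$
\zeta(q,s)/s\to\min\{q-1,(17q-4)/20\}.
$$

Markov's inequality therefore gives the upper bound on $\mathcal I_q$ for confined states. Since $\mathcal I_q\ge L^{1-q}$ always, it remains to show that they have a peak of the stated height.

By (S7), all but a vanishing fraction have an anchor $x$ of level $\gamma'>\Lambda^3g_*$. There is a site with $g\le0$, say to the left of $x$. Construct $z$ and $T$ as in Sec. V, with $\gamma=g_*$. Fix $\delta>0$ and suppose that $a_z\le L^{-17/20-\delta}$. Since $a_x\gtrsim1/L$,

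$$
a_x/a_z\gtrsim h:=L^{-3/20+\delta}.
$$

Let $Q^*$ be the maximum of $Q$ from $T$ until $g$ first falls below $g_*$. Then $a_x/a_T\le CQ^*/Q_T$. With the truncated increments of Sec. IV, the stopped $Q$ is a positive martingale. Doob's inequality gives

$$
\mathbb E_T(Q^*/Q_T)^\rho\le\frac1{1-\rho}\qquad(0<\rho<1).
$$

Repeat the count leading to (S13), now summing over $z$ alone and using (S8) with $r=-\rho$. The fraction of such states is

$$
\lesssim h^{-\rho}\sqrt{\gamma'}\,(g_*/\gamma')^{\mu(-\rho)-1}\lesssim L^{-\delta\rho+O(\rho^2)},
$$

because $\mu(-\rho)=1+3\rho/8+O(\rho^2)$. For small $\rho$ this tends to zero, even after summing over $\gamma'$.

For all other confined states, (S4) gives

$$
\mathcal I_q\gtrsim L^{1/5-17q/20-q\delta}.
$$

Since $\delta$ is arbitrary, (5) follows for $q>1$.

For $q\le1$, Jensen's inequality gives $\mathcal I_2^{\,q-1}\le\mathcal I_q\le L^{1-q}$. We have just shown that $\mathcal I_2=L^{-1+o(1)}$ with probability tending to one. This proves both (5) and Theorem 2 for $q\le1$. Equation (6) follows because $\ln\mathcal I_q/\ln L$ is bounded. ∎

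## VIII. SATURATION OF THE WAVEPACKET

Let $x_0$ be the initial site and $c_n=\psi_n(x_0)$. The gaps $E_n-E_m$ with $n\ne m$ are almost surely distinct. Indeed, the product of their differences is a polynomial in $V$, and it is nonzero for large generic $V$.

In a given sample, the time-averaged variance is therefore

$$
\sum_nc_n^2(x^2)_{nn}-\Big(\sum_nc_n^2x_{nn}\Big)^2-\sum_{n\ne m}c_n^2c_m^2x_{nm}^2
\;\ge\;\sum_nc_n^2\,\mathrm{Var}_{\psi_n}(x)-L^2\max_mc_m^2.
$$

On $\mathcal G$ the last term is $\lesssim L^{9/5}$, by (S5).

With probability at least $c$, the range of $V$ is below $1/2$. By (S1), the states with $|E_n-V_{x_0}|\le1$ then carry weight $\sum c_n^2=1/3+o(1)$. They have $g\ge1/2$ everywhere, so $\psi_x^2\lesssim1/L$ and $\mathrm{Var}_{\psi_n}(x)\gtrsim L^2$.

The variance lies between $0$ and $L^2$ in every sample. Its disorder average is therefore $L^{2-o(1)}$, which proves Theorem 4. ∎
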